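\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Particles with spin in expanding and bouncing flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{83C80, 53C50, 57M50}

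\begin{abstract}
We construct non-stationary flat three-dimensional spacetimes with massive spinning particles from hyperbolic cone surfaces and closed vector-valued one-forms. We show that spin can remove the initial singularity: for every closed orientable surface there is an open set of globally hyperbolic, geodesically complete spacetimes that contract, bounce and expand. We then classify, for arbitrary masses in $(0,2\pi)$ and arbitrary spins, the spacetimes that carry freely falling observers with a non-degenerate Hubble law. Their future ends correspond bijectively to pairs of a hyperbolic cone surface and a cohomology class. The observers can be chosen to fill a spacetime for all times exactly when the impact parameters of all pairs of particles have uniformly the same sign. This is an analogue, for closed universes with particles, of the properness criterion for Margulis spacetimes.
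\end{abstract}

\maketitle

\section{Introduction}

In (2+1)-dimensional gravity without cosmological constant, spacetime is flat away from the sources. A point particle is a line singularity whose holonomy records its mass and its spin \cite{DJH}. A closed universe with finitely many particles has finitely many degrees of freedom, and these models have long served to test ideas about quantisation, causality and cosmological singularities, see for instance \cite{tH}.

The mathematical theory begins with Mess \cite{Mess}. He proved that the maximal flat globally hyperbolic spacetimes over a closed surface of genus at least two are parametrised, up to time reversal, by the tangent bundle of Teichm\"uller space. Each of them has an initial or a final singularity. Spinless particles were added in \cite{BG}. Bonsante and Seppi \cite{BS} extended the parametrisation to spacetimes with spinless particles that contain a uniformly convex Cauchy surface, see also \cite{CT,Bru}. These spacetimes are incomplete as well. This reflects a general rigidity: according to the recent solution of Bartnik's conjecture \cite{MO}, a smooth, timelike complete spacetime with compact Cauchy surfaces that satisfies the timelike convergence condition is static.

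Much less is known about particles with spin, which are surrounded by closed timelike curves. Barbot and Meusburger \cite{BM} adapted the notion of global hyperbolicity to them and classified the stationary spacetimes in terms of Euclidean cone surfaces and closed one-forms. They asked for non-stationary examples, and for a classification of the non-stationary case under suitable hypotheses.

In this article, we address both questions and find that spin changes the global picture. \emph{For every closed orientable surface $\Sigma$ there are flat spacetimes $\Sigma\times\R$ with particles of positive mass that are globally hyperbolic, geodesically complete and not stationary} (Theorem \ref{th:exist}). They contract from infinite size, bounce and expand forever. They contain an open subset of the parameter space, and in genus at least one their total mass can be arbitrarily small. Smooth spinning fluids have been known to bounce in Einstein--Cartan theory since the work of Kopczy\'nski and Trautman \cite{Kop,Tra}. Our spacetimes are exact many-particle solutions that have no Killing field and are flat away from finitely many lines.

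For the classification we replace stationarity by the basic postulate of cosmology: spacetime is filled by freely falling observers, among them the particles, whose relative velocities depend in a non-degenerate way on their relative positions (Definition \ref{def:frame}). If such observers exist at late times, the future end of the spacetime is described by a hyperbolic cone surface $X$ and a class $\zeta$ in the first cohomology of a flat $\R^{1,2}$-bundle over its regular part. \emph{The pair $(X,\zeta)$ is a complete invariant of the end, and every pair occurs} (Theorem \ref{th:ends}). For vanishing spins this is the parameter space of \cite{BS}. A geodesic arc $\alpha$ between cone points of $X$ describes a pair of particles, whose relative rapidity is the length $\ell(\alpha)$ and whose signed impact parameter $b_\zeta(\alpha)$ is linear in $\zeta$. \emph{The pair $(X,\zeta)$ belongs to a spacetime filled by such observers for all times if and only if the ratios $b_\zeta(\alpha)/\ell(\alpha)$ have one sign and are bounded away from zero} (Theorem \ref{th:crit}). In that case the spacetime is unique and its total spin is not zero.

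The model for the last statement is the theory of Margulis spacetimes \cite{Mar}, which are complete flat spacetimes over non-compact surfaces. Their properness criterion is due to Goldman, Labourie and Margulis \cite{GLM}, and Danciger, Gu\'eritaud and Kassel \cite{DGK} showed that they are fibred by timelike geodesics. We borrow from \cite{DGK} the link between such fibrations and contracting deformations of a surface. A closed surface with fixed cone angles has no contracting deformation, since its area is fixed. Spins are infinitesimal changes of the cone angles and remove this obstruction. The holonomy is then not discrete in general, and we prove the criterion by convex duality instead of an extension theory for Lipschitz fields. Lengthening deformations of singular tori were studied in \cite{Gue}, and fibred anti-de Sitter manifolds with spinning singularities in \cite{Jan}.

We do not classify the spacetimes that have no such family of observers. Also, our condition for global hyperbolicity and completeness of a bouncing spacetime is sufficient, but is not claimed to be necessary.

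\section{The model: a single particle with spin}

\subsection{Definition}

We write Minkowski space as $\R^{1,2}=\R e_0\oplus\C$, with $\langle e_0,e_0\rangle=-1$. Let $0<\theta<2\pi$, $\sigma\in\R$ and $r=\sigma/\theta$. The spacetime $M_{\theta,\sigma}$ of a particle with mass $m=2\pi-\theta$ and spin $\sigma$ is $\R^3$, with cylindrical coordinates $R\geq0$, $\Phi\in\R/\theta\Z$, $\tau\in\R$, and with the metric
\[
ds^2=dR^2+R^2d\Phi^2-(d\tau+r\,d\Phi)^2
\]
outside the singular line $R=0$. Its developing map is $Te_0+Re^{i\Phi}$, where $T=\tau+r\Phi$. The coordinate $\tau$ is that of \cite{BM} divided by $\theta$. The squared norm of $d\tau$ is $r^2/R^2-1$. Hence $\tau$ is a time function outside the \emph{CTC cylinder} $\{R\leq|r|\}$. For $r\neq0$, its level sets meet the boundary of this cylinder in null circles.

\subsection{Standard observers}

For $\rho\geq0$ and $\varphi\in\R/\theta\Z$, put $w=e^{i\varphi}\sinh\rho$ and $x=e_0\cosh\rho+w$. For a constant $c\in\R$, consider the timelike geodesics
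\begin{equation}\label{eq:lines}
t\longmapsto r\varphi\,e_0+t\,x-c\,iw .
\end{equation}
The spatial position of such an observer is $(t-ic)w$ and its spatial velocity is $w$. The family thus obeys a linear Hubble law with a rigid rotation. It defines a map $\Psi_{r,c}$ to $M_{\theta,\sigma}$ by
\begin{equation}\label{eq:psi}
R=|t-ic|\sinh\rho,\qquad \Phi=\varphi+\arg(t-ic),\qquad \tau=t\cosh\rho-r\arg(t-ic).
\end{equation}

\begin{lemma}\label{le:model}
The map $\Psi_{r,c}$ is an open embedding on $\{t>|r|\}$. If $c(c-r)>0$, it is defined for all $t\in\R$ and is a homeomorphism onto $M_{\theta,\sigma}$. In both cases it is a local diffeomorphism for $\rho>0$.
\end{lemma}

\begin{proof}
For fixed $R$, the first equation in \eqref{eq:psi} determines $\rho$ as a function of $t$, and
\[
\frac{d\tau}{dt}=\frac{t^2+c\cosh\rho\,(c\cosh\rho-r)}{(t^2+c^2)\cosh\rho}.
\]
This is positive in both cases, and $\tau\to\pm\infty$ as $t\to\pm\infty$.
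\end{proof}

\section{Global hyperbolicity}

\subsection{Definition}

As in \cite{BM}, a \emph{flat spacetime with particles} is an oriented and time-oriented three-manifold $M$ that is locally modelled on $\R^{1,2}$ or on the spaces $M_{\theta,\sigma}$. We denote by $M'$ the complement of the singular lines. An \emph{isometry} is a homeomorphism that restricts to an isometry of the regular parts and preserves both orientations. We call $M$ \emph{geodesically complete} if the singular lines have infinite length in both directions and every geodesic of $M'$, of any causal type, can be extended indefinitely unless it hits a particle.

\begin{defi}\label{def:gh}
The spacetime $M$ is \emph{globally hyperbolic and spatially compact} if there is a proper continuous map $\Theta$ from $M$ onto an open interval $\mathcal I$, smooth on $M'$, such that:
\begin{enumerate}
\item the particles have disjoint neighbourhoods isometric to neighbourhoods of the cylinders $\{R\leq|r_i|,\ \tau\in\mathcal I\}\subset M_{\theta_i,\sigma_i}$, and $\Theta=\tau$ on these neighbourhoods;
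\item $d\Theta$ is timelike in the \emph{interior region}, the complement of these cylinders.
\end{enumerate}
\end{defi}

The level sets of $\Theta$ in the interior region are spacelike and are bounded by null circles. They meet every causal curve of that region that leaves all compact subsets of $M$ in both directions. They are therefore compact Cauchy surfaces in the sense of \cite{BM}.

\begin{remark}
Causal curves that spiral onto a null circle have to be disregarded in the definition of a Cauchy surface in \cite{BM}. They occur already for a single particle: if $r>0$, the curve $R=r+e^{-\Phi}$, $\tau=-2e^{-\Phi}$ is timelike and future inextendible.
\end{remark}

\subsection{Comoving observers}

Let $\Sigma$ be a closed oriented surface with marked points $p_1,\dots,p_n$, where $n\geq1$, and let $\Sigma'$ be their complement.

\begin{defi}\label{def:frame}
Let $I=\R$ or $I=(t_0,\infty)$. A \emph{comoving frame} in $M$ is an identification of an open subset of $M$ with $\Sigma\times I$, smooth on $\Sigma'\times I\subset M'$, such that:
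\begin{enumerate}
\item the lines $\{y\}\times I$ are future directed geodesics parametrised by proper time;
\item the \emph{Hubble operator} $\nabla\partial_t:\partial_t^\perp\to\partial_t^\perp$ is invertible at every point of $\Sigma'\times I$;
\item in suitable polar coordinates near each $p_i$, the identification is a map $\Psi_{r_i,c_i}$, with $c_i(c_i-r_i)>0$ if $I=\R$.
\end{enumerate}
We call $M$ \emph{expanding} if it has a comoving frame. The germ of the sets $\Sigma\times(t,\infty)$ for $t\to\infty$ is then its \emph{future end}. We call $M$ \emph{bouncing} if it has a comoving frame with $M=\Sigma\times\R$.
\end{defi}

Condition (2) plays the role of strict convexity in \cite{BS}, where the observers are the normals of a Cauchy surface. Condition (3) prescribes the observers only in arbitrarily small discs around the marked points. In the stationary spacetimes of \cite{BM}, the Hubble operator of the Killing observers vanishes.

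\section{Construction of non-stationary flat spacetimes}

\subsection{Hyperbolic surfaces with cone singularities}

Let $X$ be a closed oriented surface of genus $g$ with a hyperbolic metric $h$ and $n\geq1$ cone points $p_i$ of angles $\theta_i=2\pi-m_i\in(0,2\pi)$. We denote by $X'$ its regular part, by $J$ the rotation by $\pi/2$, by $\vol$ the area form and by $D_i(\delta)$ the disc of radius $\delta$ around $p_i$. The Gauss--Bonnet formula reads
\begin{equation}\label{eq:gb}
\operatorname{Area}(X)=\sum_i m_i-2\pi\chi(X).
\end{equation}

The local isometries from $X'$ to the hyperboloid $\HH^2\subset\R^{1,2}$ define a flat bundle $\cE$ with fibre $\R^{1,2}$ and a section $x$, the position vector. The form $dx$ identifies $TX'$ with $x^\perp$, so that $\cE=TX'\oplus\R x$. For estimates we use the positive definite norm given by this splitting. Near $p_i$ we use polar coordinates $(\rho,\varphi)$ and the unit frame $(e_\rho,e_\varphi)$. There $x=e_0\cosh\rho+w$ as above, and $e_0=x\cosh\rho-e_\rho\sinh\rho$ is a parallel section.

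An $\cE$-valued one-form can be written as $\Omega=A+a\,x$, with an endomorphism $A$ of $TX'$ and a real one-form $a$. Its \emph{twist} is the quadratic form
\[
q_\Omega(e)=h(JAe,e)=-\langle\Omega(e),Je\rangle .
\]
The form $\Omega$ is closed if and only if
\begin{equation}\label{eq:closed}
d^\nabla A=a\wedge\Id,\qquad da=-(\tr q_\Omega)\,\vol .
\end{equation}

\begin{defi}
A smooth closed form $\Omega$ is \emph{admissible} if near each $p_i$ it equals one of the \emph{standard forms} $\Omega_{r,c}=r\,e_0\,d\varphi-c\,d(iw)$. If $\Omega=\Omega_{r_i,c_i}$ near $p_i$, the numbers $\sigma_i=\theta_ir_i$ are its \emph{spins}.
\end{defi}

For $\Omega_{r,c}$ one computes
\begin{equation}\label{eq:std}
Ae_\rho=-c\cosh\rho\;e_\varphi,\qquad Ae_\varphi=(c\cosh\rho-r)\,e_\rho,\qquad a=(r\cosh\rho-c\sinh^2\!\rho)\,d\varphi .
\end{equation}
Thus $A$ is bounded, and the twist is diagonal with entries $c\cosh\rho$ and $c\cosh\rho-r$. Compactify $X'$ by adding a circle $\rho=0$ at each cone point, and let $\cP$ be the compact bundle of unoriented unit directions over it, extended to these circles by means of the frame $(e_\rho,e_\varphi)$. The twist of an admissible form is a continuous function on $\cP$. We call $\Omega$ \emph{positive} or \emph{negative} if this function is so everywhere, and \emph{definite} in either case. Stokes' theorem and \eqref{eq:closed} give
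\begin{equation}\label{eq:spin}
\int_X(\tr q_\Omega)\,\vol=\sum_i\sigma_i .
\end{equation}

\begin{lemma}\label{le:coh}
\begin{enumerate}
\item The bundle $\cE$ has no non-zero parallel section, and $H^1(X',\cE)$ has dimension $6g-6+3n$.
\item Every class contains an admissible form, and the spins depend only on the class. If $dZ$ is admissible, then $Z=\beta_ie_0-c_i\,iw$ near $p_i$, with constants $\beta_i,c_i$.
\item A continuous closed form $\Omega$ with $|\Omega|\leq K$ on a small punctured disc around $p_i$ has the primitive $Z=\int_0^\rho\Omega(e_\rho)\,d\rho$, and $|Z|\leq2K\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a punctured disc, $\cE=\R e_0\oplus\C$, and the second summand has holonomy $e^{i\theta_i}\neq1$. The cohomology of the punctured disc is therefore spanned by $e_0$ and $e_0\,d\varphi$. This proves (2).

A non-zero parallel section $Y$ can be normalised to equal $e_0$ near all cone points. Then $f=-\langle Y,x\rangle$ satisfies $\Delta f=2f>0$ and has strict local minima at the cone points, so it has no maximum on $X$. This is absurd. As $H^2(X',\cE)=0$, the dimension in (1) is $-3\chi(X')$. Statement (3) follows from Stokes' theorem, since the integrals of $\Omega$ over arcs of the circle of radius $\rho$ tend to zero with $\rho$.
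\end{proof}

\subsection{Flat spacetimes with comoving observers}

For an admissible form $\Omega$, let $M(X,\Omega)$ be the product $X\times I$ with the metric
\begin{equation}\label{eq:metric}
ds^2=h\big((t+A)\,\cdot\,,(t+A)\,\cdot\,\big)-(dt+a)^2 .
\end{equation}
Here $I=(t_0,\infty)$ with $t_0$ sufficiently large. If $\Omega$ is definite, we take $I=\R$.

\begin{prop}\label{pr:constr}
The space $M(X,\Omega)$ is a flat spacetime with particles of masses $m_i$ and spins $\sigma_i$, and its product structure is a comoving frame. Conversely, every comoving frame has the metric \eqref{eq:metric} for some $X$ and some admissible $\Omega$, which is definite if $I=\R$.
\end{prop}

\begin{proof}
Let $P$ be a primitive of $\Omega$ on the universal cover of $X'$, and put $F=P+t\,x$. Then
\[
dF=(t+A)+(dt+a)\,x,
\]
so \eqref{eq:metric} is the pull-back of the Minkowski metric by $F$. The map $F$ is a local diffeomorphism where $t+A$ is invertible. This holds for large $t$. It holds for all $t$ exactly when $A$ has no real eigenvector, that is, when $q_\Omega$ has no zero. The $t$-lines are geodesics, with Hubble operator $(t+A)^{-1}$. Near $p_i$ the map $F$ is \eqref{eq:lines} up to a translation, and Lemma \ref{le:model} applies. Note that $c_i(c_i-r_i)>0$ says precisely that $q_\Omega$ has no zero over the circle $\rho=0$.

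Conversely, the developing map of a comoving frame has the form $P(y)+t\,x(y)$, where $x$ takes values in $\HH^2$. By condition (2), $x$ is a local diffeomorphism, and so defines a hyperbolic metric on $\Sigma'$. By condition (3), this metric has cone angles $\theta_i$ and $\Omega=dP$ is admissible. If $I=\R$, then $q_\Omega$ has no zero on the connected space $\cP$.
\end{proof}

Positive forms exist on every surface $X$, and some of them give very simple metrics.

\begin{prop}\label{pr:psi}
Let $\sigma_1,\dots,\sigma_n\geq0$ be not all zero, and let $\psi$ solve $(2-\Delta)\psi=\sum_i\sigma_i\delta_{p_i}$. There is a positive admissible form with spins $\sigma_i$ whose metric, outside arbitrarily small discs around the cone points, is
\[
ds^2=(t^2+\psi^2)\,h-(dt-*d\psi)^2 .
\]
\end{prop}

\begin{proof}
For $k(\rho)=r\log\coth(\rho/2)+c$, the function $k\cosh\rho-r$ is a radial solution of $\Delta\psi=2\psi$ with singular part $-r\log\rho$. After subtracting these singular terms with $r=r_i$, one obtains $\psi$ from the Lax--Milgram theorem. It is positive by the maximum principle. Separation of variables near $p_i$ gives $\psi=k\cosh\rho-r_i+\psi_1$, where $c>0$ if $r_i=0$. Moreover $\psi_1=O(\rho)$ and $d\psi_1$ is bounded, because the non-radial modes behave like $\rho^{2\pi j/\theta_i}$ and $\theta_i<2\pi$.

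The form $\Omega_\psi=-\psi J-(*d\psi)\,x$ satisfies \eqref{eq:closed} and has twist $\psi h$. It remains to make it admissible. Near $p_i$ we have
\[
\Omega_\psi=r_i\,e_0\,d\varphi-d(k\,iw)+\Omega_{\psi_1}.
\]
For an arbitrary function $k$, the first two terms have diagonal twist with entries $k\cosh\rho+k'\sinh\rho$ and $k\cosh\rho-r_i$. On $\rho<\delta$, replace $k$ by a function that is constant near $0$, agrees with $k$ near $\delta$ and satisfies $-r_i\leq k'\sinh\rho\leq0$. Both entries are then at least $k(\delta)-r_i$, which stays above a positive constant as $\delta\to0$. By Lemma \ref{le:coh}, $\Omega_{\psi_1}=dZ$, and the formula for $Z$ shows that its component in $TX'$ is $O(\rho^2)$. Cutting off $Z$ near $p_i$ at the scale $\delta$ therefore contributes only $O(\delta)$ to the twist.
\end{proof}

\subsection{Global hyperbolicity and completeness}

We write the velocity of a geodesic $\gamma(s)=(y(s),t(s))$ as $\dot\gamma=V+Ex$. Since $\dot\gamma$ is parallel,
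\begin{equation}\label{eq:geod}
V=(t+A)\dot y,\qquad E=\dot t+a(\dot y),\qquad |V|^2=E^2+\langle\dot\gamma,\dot\gamma\rangle,\qquad \dot E=-h(V,\dot y).
\end{equation}
The following condition says that the CTC cylinders are thin compared with the distances between the particles. It involves a small universal constant $\epsilon>0$, which is fixed in the next proof.

\begin{defi}
An admissible form $\Omega$ is \emph{dilute} if, for some $\delta\in(0,\epsilon]$:
\begin{enumerate}
\item the discs $D_i(3\delta)$ are embedded and disjoint, $\Omega$ is standard on them, and $|r_i|\leq\epsilon\delta$;
\item $\|A\|\leq3$ on $X'$, and $|a|\leq\epsilon$ outside the discs $D_i(\delta)$;
\item either $q_\Omega\geq1$ on $\cP$, in which case we take $I=\R$, or $\|A\|\leq1/2$, in which case we take $I=(1,\infty)$.
\end{enumerate}
\end{defi}

\begin{prop}\label{pr:dilute}
Let $\Omega$ be dilute. If $I=\R$, then $M(X,\Omega)$ is globally hyperbolic, spatially compact and geodesically complete. If $I=(1,\infty)$, then a neighbourhood of its future end is globally hyperbolic and spatially compact, and the future directed causal geodesics that start late enough are complete unless they hit a particle.
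\end{prop}

\begin{proof}
1. \emph{The time function.} In both cases we have, for $t\in I$,
\begin{equation}\label{eq:low}
|t-ic_i|\geq1,\qquad |(t+A)e|\geq\tfrac15(1+|t|)\,|e| .
\end{equation}
For $I=\R$ this follows from $c_i\geq1$, from $|(t+A)e|\geq q_\Omega(e)\geq1$ for unit $e$, and from $\|A\|\leq3$.

Let $\chi(\rho)$ be a cut-off function with $\chi=1$ for $\rho\leq2\delta$, $\chi=0$ for $\rho\geq3\delta$ and $|\chi'|\leq2/\delta$. Put $\Theta=t+\chi\cdot(\tau-t)$ on each $D_i(3\delta)$, with $\tau$ as in \eqref{eq:psi}, and $\Theta=t$ elsewhere. We have $\tau-t=O(\delta^2|t|+|r_i|)$. Hence $\partial_t\Theta=1+O(\epsilon)$, while $\Theta-t$ and the differential of $\Theta$ along $X$ are $O(\epsilon)(1+|t|)$, with universal constants. By \eqref{eq:low} and the bound on $a$,
\begin{equation}\label{eq:dtheta}
d\Theta(V+Ex)=E+O(\epsilon)\,(|E|+|V|)\qquad\text{outside the discs }D_i(\delta).
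\end{equation}
For small $\epsilon$, the form $d\Theta$ is therefore timelike outside these discs. Over $D_i(2\delta)$ we have $\Theta=\tau$. The CTC cylinder lies over $D_i(\delta)$, because $R\geq\sinh\rho$. Thus $\Theta$ satisfies Definition \ref{def:gh}, on all of $M(X,\Omega)$ if $I=\R$ and on $\{\Theta>2\}$ otherwise.

\medskip
2. \emph{Passage through the cylinders.} Consider a geodesic with $E>0$ and $|V|\leq2E$. This includes all future directed causal geodesics. For small $\epsilon$, \eqref{eq:low} and \eqref{eq:dtheta} give $\dot\Theta\geq E/2\geq|\dot y|/20$ outside the discs $D_i(\delta)$. During a visit to $D_i(2\delta)$, the geodesic develops onto a straight line in the one-particle model. Along it $\Phi$ is monotonic and varies by less than $\pi$, and
\[
\dot T=E\cosh\rho+h(V,e_\rho)\sinh\rho>0 .
\]
So $\Theta=T-r_i\Phi$ loses at most $\pi|r_i|\leq\pi\epsilon\delta\leq\delta/40$ during the visit. A loss occurs only in $D_i(\delta)$. A geodesic that arrives there from outside $D_i(2\delta)$ has gained at least $\delta/20$ on the way. Consequently, if the geodesic starts outside the discs $D_i(2\delta)$, then
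\begin{equation}\label{eq:gain}
\Theta(\gamma(s))-\Theta(\gamma(0))\ \geq\ \frac14\int E\,ds\ \geq\ \frac1{40}\int|\dot y|\,ds,
\end{equation}
where both integrals are over the part of $[0,s]$ spent outside the discs $D_i(\delta)$. For an arbitrary starting point, the same holds with an error of at most $\delta/40$.

\medskip
3. \emph{Completeness.} Let $I=\R$, and let $\gamma$ be a geodesic of $M'$ defined on $[0,s_1)$, with $s_1<\infty$ and $|\langle\dot\gamma,\dot\gamma\rangle|\leq1$. Suppose first that $E$ is bounded. Then $\dot y$ is bounded and $y$ has a limit. If the limit is regular, then $\dot t$ is bounded and $\gamma$ extends. If it is $p_i$, then $\gamma$ ends as a straight segment in the one-particle model and hits the particle.

Suppose now that $E$ is unbounded. Since $|\dot E|\leq5(E^2+1)$, the function $\arctan E$ is Lipschitz, and $E\to\pm\infty$. Consider the case $E\to+\infty$. Eventually $|V|\leq2E$, and then $|\dot E|\leq2E|\dot y|$. So $y$ has infinite length. It does not remain in a single disc $D_i(2\delta)$, where $E=-\langle\dot\gamma,x\rangle$ is bounded along straight lines. If its length outside the discs $D_i(\delta)$ were finite, it would cross the annuli $\delta\leq\rho\leq2\delta$ only finitely often, and its total length would be finite. Hence \eqref{eq:gain} gives $\Theta\to+\infty$, and so $t\to+\infty$. But \eqref{eq:geod} shows that $\dot E\leq0$ for $t\geq3$, a contradiction. If $E\to-\infty$, the same argument with $-\Theta$ gives $t\to-\infty$ and $\dot E\geq0$, again a contradiction.

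If $I=(1,\infty)$, a future directed causal geodesic that starts in $\{\Theta>3\}$ stays in $\{\Theta>2\}$ by step 2. Along it $\dot E\leq0$, so the argument for bounded $E$ applies.
\end{proof}

\subsection{Complete bouncing spacetimes}

The form $-2J$ has twist $2h$ and $a=0$, but it is not closed: $d(-2J)=4x\,\vol$. One may think of it as a universe with a continuous spin density. We now concentrate this density at the cone points.

\begin{lemma}\label{le:tri}
For every $\kappa\in(0,1)$ there is $\eta_0>0$ with the following property. Suppose that $X$ has a simplicial geodesic triangulation whose vertices are the cone points, whose angles are at least $\kappa$ and whose edge lengths lie in $[\kappa\eta,\eta]$, with $\eta\leq\eta_0$. Then $X$ carries a positive dilute form with positive spins.
\end{lemma}

\begin{proof}
All constants below depend only on $\kappa$. On the star of $p_i$, let $e_i$ be the parallel section that equals $e_0$ near $p_i$. On each triangle, $x$ is a combination of the three sections $e_i$ with coefficients in $[0,1]$. This gives $x=\sum_i\lambda_ie_i$ on $X'$, where $\lambda_i$ is Lipschitz and supported in the star of $p_i$. Let $\rho=\rho_i(\varphi)$ be the boundary of this star, and define on it
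\[
\omega_i=\Big(4\int_\rho^{\rho_i(\varphi)}\lambda_i(\rho',\varphi)\sinh\rho'\,d\rho'\Big)\,d\varphi .
\]
Extended by zero, $\omega_i$ is locally Lipschitz on $X'$. It satisfies $d\omega_i=-4\lambda_i\vol$ and $|\omega_i|\leq C\eta^2/\rho$. Hence
\[
\Omega_1=-2J+\sum_i\omega_i\,e_i
\]
is closed.

Let $\delta$ be a fixed multiple of $\eta$ such that $D_i(12\delta)$ lies in the star of $p_i$ for every $i$. On $D_i(6\delta)$ we have $\omega_i=(g_i(\varphi)+O(\rho^2))\,d\varphi$, with $0<g_i\leq C\eta^2$. Write $g_i\,d\varphi=r_i\,d\varphi+dG_i$, where $r_i>0$ is the mean of $g_i$ and $|G_i|\leq C\eta^2$. On this disc the forms $\omega_j$ with $j\neq i$ are $O(\eta)$, and $d(iw)=J+O(\rho)$. The closed form $\Omega_1-\Omega_{r_i,2}-d(G_ie_i)$ is therefore $O(\eta)$. By Lemma \ref{le:coh}, it equals $dZ_i$ with $|Z_i|\leq C\eta^2$.

Choose cut-off functions $\chi_i$ equal to $1$ on $D_i(4\delta)$, supported in $D_i(6\delta)$ and with $|d\chi_i|\leq1/\delta$. Put
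\[
\Omega=\Omega_1-\sum_i d\big(\chi_i\,(G_ie_i+Z_i)\big).
\]
Then $\Omega=\Omega_{r_i,2}$ on $D_i(4\delta)$, with $r_i=O(\eta^2)$. We have $\Omega=-2J+O(\eta)$ outside the discs $D_i(\delta)$, and $A=-2J+O(\eta)$ everywhere by \eqref{eq:std}. The local primitives of $\Omega$ are $C^1$. Smoothing them with a partition of unity, we make $\Omega$ smooth by a uniformly small change away from the discs $D_i(7\delta/2)$. For small $\eta$, the result is dilute, and all the inequalities in the definition are strict.
\end{proof}

The pairs $(X,\zeta)$, with $X$ a marked hyperbolic cone surface and $\zeta\in H^1(X',\cE)$, form a vector bundle of total dimension $12g-12+6n$. Here the masses are allowed to vary.

\begin{theorem}\label{th:exist}
Let $\Sigma$ be a closed oriented surface and $\mu>\max(2\pi\chi(\Sigma),0)$. There is a flat spacetime $\Sigma\times\R$ with particles of positive masses and spins, of total mass less than $\mu$, that is globally hyperbolic, spatially compact and geodesically complete. It is bouncing and has no non-zero Killing field. The pairs $(X,[\Omega])$ of such spacetimes contain a non-empty open set.
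\end{theorem}

\begin{proof}
By Proposition \ref{pr:dilute}, we need surfaces as in Lemma \ref{le:tri} with small total mass. For the sphere, glue four equilateral hyperbolic triangles of side $\eta$ into a tetrahedron. For the torus, glue such triangles along a simplicial triangulation in which every vertex has degree six. The cone angles are less than $2\pi$, and by \eqref{eq:gb} the total mass tends to $2\pi\chi(\Sigma)$ as $\eta\to0$.

In higher genus, take a smooth hyperbolic metric and the Delaunay triangulation of a maximal $\eta/4$-separated set. Its angles are bounded below independently of small $\eta$. Multiply all edge lengths by a factor slightly larger than $1$. This strictly decreases every angle of every triangle, by comparison with a plane of more negative curvature. All vertices become cone points with positive, arbitrarily small masses.

The linear part of a Killing field is a parallel section of $\cE$, since $\mathfrak{so}(1,2)\cong\R^{1,2}$. It vanishes by Lemma \ref{le:coh}. The field itself is then a parallel section and vanishes too.

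Finally, a primitive $P$ of $\Omega$ is equivariant under the affine holonomy determined by $(X,\zeta)$. When this pair is deformed, the holonomy varies continuously. So do the angles, spins and axes of the peripheral elements, because $\theta_i\neq2\pi$. As in the Ehresmann--Thurston principle, a partition of unity then deforms $P$ continuously in the $C^1$ topology, keeping $dP$ standard on the discs $D_i(3\delta)$. The strict inequalities persist, so the deformed forms are dilute.
\end{proof}

\section{Classification}

\subsection{Expanding spacetimes}

\begin{theorem}\label{th:ends}
The assignment $M(X,\Omega)\mapsto(X,[\Omega])$ induces a bijection between the isometry classes of future ends of expanding spacetimes and the pairs $(X,\zeta)$, $\zeta\in H^1(X',\cE)$, up to orientation preserving isometry. Every such end has a globally hyperbolic, spatially compact neighbourhood, and it is future causally complete as in Proposition \ref{pr:dilute}. Two bouncing spacetimes are isometric if and only if their future ends are.
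\end{theorem}

\begin{proof}
1. By Proposition \ref{pr:constr} and Lemma \ref{le:coh}, every end is that of some $M(X,\Omega)$, and every pair occurs. Multiplying $\Omega$ and $t$ by a positive constant rescales the metric, and a small multiple of any admissible form is dilute with $I=(1,\infty)$. So Proposition \ref{pr:dilute} applies to every end.

\medskip
2. \emph{Cohomologous forms give isometric spacetimes.} Let $\Omega_s=\Omega_0+s\,dZ$, $s\in[0,1]$, be admissible. Its developing map is $F_s=F_0+sZ$. Define a time-dependent vector field $(\dot y,\dot t)$ on $X'\times I$ by
\[
(t+A_s)\dot y+\big(\dot t+a_s(\dot y)\big)\,x=-Z .
\]
Along its flow, $F_s$ is constant. The operators $(t+A_s)^{-1}$ are uniformly bounded for large $t$. If $\Omega_0$ and $\Omega_1$ are definite, they have the same sign by \eqref{eq:spin}. All $\Omega_s$ are then definite, and the bound holds for all $t$.

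Near $p_i$ we have $Z=\beta_ie_0-c_i\,iw$. Hence $\dot y=O(\rho)$, and $\dot t$ is bounded because $a_s=O(1/\rho)$. The flow therefore exists up to $s=1$ and moves $t$ by a bounded amount. It gives an isometry of the regular parts of the ends, or of the whole spacetimes in the definite case. Near a particle it is a translation of $\tau$ in the coordinates \eqref{eq:psi}, so it extends to the singular lines.

\medskip
3. \emph{The end determines the pair.} Let $\Lambda$ be an isometry from the end of $M(X_1,\Omega_1)$ to that of $M(X_2,\Omega_2)$. For $z\in X_1'$, the curve $\gamma_z(s)=\Lambda(z,s)$ is a timelike geodesic that avoids the particles and goes out of the second end. Apply \eqref{eq:geod} to it and write $E=\cosh d$, $|V|=\sinh d$. Once $t>3\sup\|A_2\|$, we obtain
\[
\dot d=-h(V,\dot y)/|V|\leq-\tfrac12|\dot y| .
\]
From then on, the projection of $\gamma_z$ to $X_2$ has length at most $2d$, so it converges to a point $f(z)$. The coordinate $t$ grows at most linearly along $\gamma_z$; if $f(z)$ is a cone point, this is read off from \eqref{eq:psi}. Since $|\dot y|\geq\sinh d/(2t)$ is integrable and $d$ is non-increasing, $d\to0$.

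It follows that for every disc $D$ around $f(z)$ there is a disc $U$ around $z$ such that all $\gamma_{z'}$, $z'\in U$, stay over $D$ after a common time. In a suitable chart they develop onto the lines $P_1(z')+s\,x_1(z')$. As $d\to0$, the section $x_2$ tends to $x_1(z')$ along $\gamma_{z'}$.

If $f(z)$ were a cone point, we would have $x_1(z)=e_0$ in the one-particle model, and the directions $x_1(z')$ would cover a neighbourhood of $e_0$. For large $s$, the boundary of the disc $(P_1+s\,x_1)(U)$ would wind once around the axis, and some $\gamma_{z'}$ would hit the particle. So $f(z)$ is regular. Then $x_2\circ f=x_1$ near $z$, and $f:X_1'\to X_2'$ is an orientation preserving local isometry.

The map $f$ is $1$-Lipschitz and extends to $X_1$. It maps cone points to cone points, because their holonomy is non-trivial. Thus it is a finite covering of $X_2'$. The isometry $\Lambda^{-1}$ gives a covering in the opposite direction, and comparing areas shows that $f$ has degree one. In the charts above, the vector $Z=P_2\circ f-P_1$ is the difference of two points of Minkowski space. It therefore defines a global section of $\cE$, and $dZ=f^*\Omega_2-\Omega_1$.

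\medskip
4. An isometry between bouncing spacetimes is proper and preserves the time orientation of the particles, so it maps the future end to the future end. The converse follows from steps 3 and 2.
\end{proof}

For fixed masses with $\sum m_i>2\pi\chi(\Sigma)$, each conformal structure on $(\Sigma,p_1,\dots,p_n)$ contains exactly one metric $h$ \cite{Tro}. The spins of a class can be prescribed freely, by Proposition \ref{pr:psi} and linearity. The marked expanding ends with given masses and spins thus form an affine bundle of rank $6g-6+2n$ over the Teichm\"uller space of the punctured surface.

\subsection{Bouncing spacetimes}

It remains to determine which classes contain a definite form. A \emph{saddle connection} is a geodesic of $X'$ that joins two cone points, which may coincide. It may intersect itself. For a saddle connection $\alpha$ parametrised by arc length, and an admissible form $\Omega\in\zeta$, put
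\[
b_\zeta(\alpha)=\int_\alpha q_\Omega(\dot\alpha)\,ds=-\Big\langle\int_\alpha\Omega,\,J\dot\alpha\Big\rangle .
\]
The second expression makes sense because $J\dot\alpha$ is parallel in $\cE$ along $\alpha$. This unit vector is orthogonal to the directions of the two particles, developed along $\alpha$, and $\int_\alpha\Omega$ joins a point of one worldline to a point of the other. So $b_\zeta(\alpha)$ is their signed impact parameter. It depends only on $\zeta$ by Lemma \ref{le:coh}(2). The length $\ell(\alpha)$ is their relative rapidity.

\begin{lemma}\label{le:shadow}
Suppose that $b_\zeta(\alpha)\geq\kappa\,\ell(\alpha)$ for all saddle connections $\alpha$. Then every complete unit speed geodesic $\gamma$ of $X'$ satisfies
\[
\liminf_{L\to\infty}\frac1L\int_0^Lq_\Omega(\dot\gamma)\,ds\geq\kappa .
\]
\end{lemma}

\begin{proof}
Let $\widehat X$ be the metric completion of the universal cover of $X'$. It is a simply connected complex of hyperbolic triangles with finitely many shapes, and the links of the added points are lines. Hence it is a CAT$(-1)$ space \cite[Chapter II.5]{BH}. Lift $\gamma$, and let $\gamma_L$ be the geodesic of $\widehat X$ between two cone points within distance $\operatorname{diam}X$ of $\gamma(0)$ and $\gamma(L)$. It is a concatenation of saddle connections, of total length $L+O(1)$. The integral of $q_\Omega$ along it is thus at least $\kappa L-O(1)$.

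For every $\epsilon'>0$, the two geodesics are $\epsilon'$-close, after a shift of the parameter, outside initial and final pieces whose lengths do not depend on $L$. Their directions are then close wherever $\gamma$ is at distance at least $\delta\gg\epsilon'$ from the cone points. The time that $\gamma$ spends in the discs $D_i(\delta)$ is $O(\delta)(L+1)$, since each visit has length at most $2\delta$ and $\gamma$ leaves a disc of fixed radius between two visits. As $q_\Omega$ is continuous on $\cP$, the two integrals differ by $o(L)$.
\end{proof}

\begin{theorem}\label{th:crit}
A pair $(X,\zeta)$ belongs to a bouncing spacetime if and only if
\[
\inf_\alpha\frac{b_\zeta(\alpha)}{\ell(\alpha)}>0\qquad\text{or}\qquad\sup_\alpha\frac{b_\zeta(\alpha)}{\ell(\alpha)}<0,
\]
where $\alpha$ runs over all saddle connections. This spacetime is unique up to isometry. For every $X$, the classes $\zeta$ with this property form two opposite, non-empty, open convex cones.
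\end{theorem}

\begin{proof}
By Proposition \ref{pr:constr} and Theorem \ref{th:ends}, it suffices to show that $\zeta$ contains a positive form if and only if the first inequality holds. The classes of positive forms clearly form an open convex cone, and it is non-empty by Proposition \ref{pr:psi}. A positive form satisfies $q_\Omega\geq\kappa>0$ on $\cP$, so the inequality is necessary. Assume now that $b_\zeta\geq\kappa\ell$ with $\kappa>0$, and that $\zeta$ contains no positive form.

\medskip
1. \emph{Duality.} Call a finite positive measure $\nu$ on $\cP$ \emph{balanced} if $\int q_{dZ}\,d\nu=0$ for every exact admissible form $dZ$. Such a measure defines a linear form $L_\nu[\Omega]=\int q_\Omega\,d\nu$ on $H^1(X',\cE)$. The twists of the admissible forms in $\zeta$ form an affine subspace of $C^0(\cP)$ that misses the open cone of positive functions. By the Hahn--Banach theorem, there is a balanced measure $\nu\neq0$ with $L_\nu(\zeta)\leq0$.

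Since positive forms exist, $L_\nu\neq0$. By weak compactness, we may assume that $\nu$ has the least total mass among the balanced measures that define the same linear form. It is still non-zero.

The measure $\nu$ does not charge the circles $\rho=0$. Indeed, take $Z=-\chi(\rho/\delta)\,iw$ near $p_i$, where $\chi$ is a cut-off function equal to $1$ near $0$. Then $q_{dZ}$ is bounded independently of $\delta$, equals $1$ over the circle, and tends to $0$ elsewhere as $\delta\to0$.

\medskip
2. \emph{Local potentials.} Let $S=\int Je\otimes Je\,d\nu(e)$. This is a non-negative symmetric endomorphism of $TX'$ with measure coefficients, and its trace is the projection of $\nu$. Regarding it as an $\cE$-valued one-form, we have
\begin{equation}\label{eq:pair}
\int_{X'}\langle\Omega\wedge S\rangle=-\int q_\Omega\,d\nu .
\end{equation}
Testing with $\Omega=dZ$ for compactly supported $Z$ shows that $S$ is closed. On a small disc $D\subset X'$, write $S=dY$ and put $u=\langle Y,x\rangle$. As $S$ takes values in $x^\perp$, we get $du=\langle Y,dx\rangle$. Therefore
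\[
Y=\nabla u-u\,x,\qquad S=\Hess u-u\,\Id .
\]
This is the usual potential of a Codazzi tensor, compare \cite{OS,BS}. We call a function on $D\subset\HH^2$ linear or convex if its extension to the cone over $D$, homogeneous of degree one, is so. The inequality $S\geq0$ says that $u$ is convex.

\medskip
3. \emph{The measure is invariant under the geodesic flow.} Let $D_1$ be a closed round disc in $D$. Define $\hat u$ on $D_1$ as the supremum of the linear functions that are at most $u$ on $\partial D_1$, and put $\hat u=u$ outside $D_1$. Then $\hat u\geq u$. Moreover $\hat u$ is convex, because a linear function that is at most $u$ on $\partial D_1$ and exceeds $u$ somewhere in $D_1$ is at most $u$ outside $D_1$.

The function $f=\hat u-u\geq0$ is continuous with compact support. The tensor $\hat S=S+d(\nabla f-fx)$ is non-negative, so it comes from a positive measure $\hat\nu$ on $\cP$. By \eqref{eq:pair} and Stokes' theorem, $\hat\nu$ is balanced and $L_{\hat\nu}=L_\nu$. Its mass exceeds that of $\nu$ by
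\[
\int(\Delta f-2f)\,\vol=-2\int f\,\vol .
\]
Minimality gives $f=0$.

Thus $u$ is the convex envelope of its values on $\partial D_1$. In the interior of $D_1$, it is the locally uniform limit of the convex envelopes $u_k$ of its values at the vertices of inscribed regular $2^k$-gons. Each $u_k$ is piecewise linear, with creases along chords that do not cross. Across a chord, its gradient in $\R^{1,2}$ jumps by a constant multiple of the unit normal. So $\Hess u_k-u_k\Id$ comes from a measure $\nu_k$ that is a positive combination of arc length on the tangent directions of these chords.

These tensors converge weakly to $S$. In the interior of $D_1$, a subsequence of the $\nu_k$ therefore converges to a measure $\nu_\infty$ that induces $S$ and is locally invariant under the geodesic flow. Its support contains at most one direction over each point, since otherwise two chords of $u_k$ would cross for large $k$. Hence $S$ has rank one almost everywhere, and it determines the measure that induces it. So $\nu=\nu_\infty$ there. Lifted symmetrically to the unit tangent bundle of $X'$, the measure $\nu$ is thus invariant under the geodesic flow, as long as this flow is defined.

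\medskip
4. \emph{Conclusion.} The orbits of the flow are saddle connections, infinite rays with one end at a cone point, and complete geodesics. The rays have measure zero: the sets of vectors on rays at distance in $(j,j+1]$ from the finite end are disjoint and have the same measure for all $j\geq0$. There are countably many saddle connections, and on each of them $\nu$ is a multiple of arc length. The mean of $q_\Omega$ on them is at least $\kappa$ by hypothesis. On the set of complete geodesics, the mean is at least $\kappa$ by Birkhoff's theorem and Lemma \ref{le:shadow}. Hence $L_\nu(\zeta)\geq\kappa\,\nu(\cP)>0$, which contradicts step 1.
\end{proof}

\begin{cor}
A bouncing spacetime over $\Sigma$ has non-zero total spin, and its total mass is greater than $\max(2\pi\chi(\Sigma),0)$. This bound is optimal for every $\Sigma$, even among globally hyperbolic and geodesically complete bouncing spacetimes.
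\end{cor}

\begin{proof}
Combine \eqref{eq:spin}, \eqref{eq:gb} and Theorem \ref{th:exist}.
\end{proof}

\section{Observers, particles and null geodesics}

Light can cross the CTC cylinders, so global hyperbolicity of the interior region does not by itself exclude signals that arrive before they are sent. For stationary spacetimes, such signals are excluded in \cite[Section 5]{BM} when the observers keep away from the particles. The same is true throughout a bounce. A \emph{light signal} is a finite concatenation of future directed null geodesics of $M'$, and its \emph{relay points} are their endpoints.

\begin{prop}
Let $\Omega$ be dilute, for instance one of the forms of Theorem \ref{th:exist}. If a light signal in $M(X,\Omega)$ returns to the comoving observer who sent it, and all its relay points lie outside the discs $D_i(2\delta)$, then it is received strictly after it was sent.
\end{prop}

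\begin{proof}
By \eqref{eq:gain}, the function $\Theta$ is strictly larger at the end of each null segment than at its beginning. It is strictly increasing along the worldline of the observer.
\end{proof}

\section{Outlook and conclusions}

The description of stationary spacetimes by Euclidean cone surfaces and real one-forms has a non-stationary counterpart, in which the surface is hyperbolic and the one-form takes values in Minkowski space. It classifies the expanding ends and the bouncing spacetimes for all masses in $(0,2\pi)$ and all spins. It also shows that the singularities of flat closed universes can be avoided when the particles have spin. For every topology this happens on an open set of parameters, and without paradoxes for observers who stay away from the particles.

Two questions remain. The first is to determine exactly which classes in the cones of Theorem \ref{th:crit} give globally hyperbolic spacetimes. The second is to understand the complete spacetimes without a comoving frame, in which different pairs of particles might pass each other on opposite sides.

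\begin{thebibliography}{GLM09}

\bibitem[BM12]{BM} T.~Barbot and C.~Meusburger, \emph{Particles with spin in stationary flat spacetimes}, Geom. Dedicata 161 (2012), 23--50; arXiv:1108.1005.

\bibitem[BG00]{BG} R.~Benedetti and E.~Guadagnini, \emph{Geometric cone surfaces and (2+1)-gravity coupled to particles}, Nuclear Phys. B 588 (2000), 436--450.

\bibitem[BS16]{BS} F.~Bonsante and A.~Seppi, \emph{On Codazzi tensors on a hyperbolic surface and flat Lorentzian geometry}, Int. Math. Res. Not. (2016), 343--417.

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bru21]{Bru} L.~Brunswic, \emph{Cauchy-compact flat spacetimes with extreme BTZ}, arXiv:2108.12631.

\bibitem[CT17]{CT} Q.~Chen and A.~Tamburelli, \emph{Constant mean curvature foliation of globally hyperbolic (2+1)-spacetimes with particles}, arXiv:1705.03674.

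\bibitem[DGK16]{DGK} J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Geometry and topology of complete Lorentz spacetimes of constant curvature}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 1--56.

\bibitem[DJH84]{DJH} S.~Deser, R.~Jackiw and G.~'t~Hooft, \emph{Three-dimensional Einstein gravity: dynamics of flat space}, Ann. Physics 152 (1984), 220--235.

\bibitem[GLM09]{GLM} W.~Goldman, F.~Labourie and G.~Margulis, \emph{Proper affine actions and geodesic flows of hyperbolic surfaces}, Ann. of Math. 170 (2009), 1051--1083.

\bibitem[Gu\'e15]{Gue} F.~Gu\'eritaud, \emph{Lengthening deformations of singular hyperbolic tori}, arXiv:1506.05654.

\bibitem[tH92]{tH} G.~'t~Hooft, \emph{Causality in (2+1)-dimensional gravity}, Classical Quantum Gravity 9 (1992), 1335--1348.

\bibitem[Jan23]{Jan} A.~Janigro, \emph{Compact 3-dimensional anti-de Sitter manifolds with spin-cone singularities}, Ph.D. thesis, 2023.

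\bibitem[Kop72]{Kop} W.~Kopczy\'nski, \emph{A non-singular universe with torsion}, Phys. Lett. A 39 (1972), 219--220.

\bibitem[Mar83]{Mar} G.~Margulis, \emph{Free completely discontinuous groups of affine transformations}, Dokl. Akad. Nauk SSSR 272 (1983), 785--788.

\bibitem[MO26]{MO} R.~McCann and A.~Ohanyan, \emph{Positive resolution of Bartnik's cosmological splitting conjecture}, arXiv:2606.03873.

\bibitem[Mes07]{Mess} G.~Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata 126 (2007), 3--45.

\bibitem[OS83]{OS} V.~Oliker and U.~Simon, \emph{Codazzi tensors and equations of Monge--Amp\`ere type on compact manifolds of constant sectional curvature}, J. Reine Angew. Math. 342 (1983), 35--65.

\bibitem[Tra73]{Tra} A.~Trautman, \emph{Spin and torsion may avert gravitational singularities}, Nature Phys. Sci. 242 (1973), 7--8.

\bibitem[Tro91]{Tro} M.~Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991), 793--821.

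\end{thebibliography}

\end{document}
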